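\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stationary shock waves of light in a fiber with an arbitrary Raman response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary waves of the defocusing nonlinear Schr\"odinger equation with a delayed Raman response. The existing theory of Raman shocks replaces this response by the slope of the gain curve and treats the slope as the small parameter of a formal averaging. Here the response is any causal, exponentially decaying one with positive gain, and neither the response nor the amplitude is small. We prove that every bounded stationary wave is a plane wave or a shock. For each pair of intensities and each direction of motion there is exactly one shock, up to symmetries, and its velocity does not depend on the response. Existence and uniqueness persist under self-steepening in an explicit range of parameters, where the jump conditions conserve photon number instead of intensity. For a weak response we obtain a Whitham equation which contains the whole gain spectrum, and we prove an optimal error bound for it, uniform along the shock.

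\medskip
\textit{Keywords:} Raman response, self-steepening, dispersive shock waves, jump conditions, Whitham modulation equations.
\end{abstract}

\maketitle

\section{Introduction}

An intense pulse in a fiber with normal dispersion steepens and then develops a region of rapid oscillations, known as a dispersive shock wave (DSW). Such waves have been seen in fibers since the 1980s \cite{TSJ,RG}. They are usually described by Whitham averaging, as proposed by Gurevich and Pitaevskii \cite{GP} (see the review \cite{EH}). For the nonlinear Schr\"odinger (NLS) equation this description has been confirmed experimentally \cite{Xu}. Dissipation can stop the expansion of a DSW. Its profile then resembles the motion of a particle which settles in a potential well under friction \cite{Sagdeev}. For the Korteweg--de Vries--Burgers equation this picture was developed in \cite{Johnson} and made rigorous in \cite{BS}.

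In fibers the friction can be supplied by the Raman effect. Raman-induced shocks were predicted in \cite{Kivshar,KM} for the \emph{local model}, in which a term $\gamma q(|q|^2)_t$ is added to the NLS equation. Ivanov and Kamchatnov \cite{IK} treated finite amplitudes by perturbed Whitham equations. They found a stationary DSW for one direction of propagation and gave its velocity and leading soliton amplitude. The amplitude deviated from their simulations, which they attributed to non-adiabatic effects. Shaykin and Kamchatnov \cite{SK} later revised the modulation equations and their integrals. They obtained good agreement with simulations except near the soliton edge. Both theories are formal, require small $\gamma$, and omit self-steepening, whose separate influence on DSWs was studied in \cite{IK17}.

The true Raman response is delayed and oscillatory \cite{Stolen,BW}, and the local model represents it only well below the Raman resonance. With the true response the profile equation has infinite memory. There is no phase plane, and the energy of the fictitious particle need not decrease monotonically. Our aim is to solve the stationary problem in this setting without a small parameter. The main observation is that positivity of the Raman gain makes the memory kernel one of positive type, in the sense of the theory of Volterra equations \cite{GLS}. The closest argument known to us is that of Achleitner, Cuesta and Hittmeir \cite{ACH}, who used the positivity of a fractional derivative to construct fronts of a nonlocal Korteweg--de Vries--Burgers equation.

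The model is stated in section \ref{model}. In section \ref{linear} we count the linear waves that can precede a shock and construct the corresponding nonlinear solution. In section \ref{shocks} we classify all bounded stationary waves, which is our main result. In section \ref{weak} we derive and justify the Whitham equation for a weak response of arbitrary shape, and we find the non-adiabatic correction to the leading soliton. Self-steepening is included in section \ref{steep}.

\section{The model}\label{model}

In standard dimensionless variables the envelope $q(x,t)$ obeys
\begin{equation}\label{nls}
iq_x+\tfrac12q_{tt}-Nq=0,
\end{equation}
where $x$ is the distance along the fiber and $t$ is the retarded time. We write $I=|q|^2$ for the intensity and $u=(\arg q)_t$ for the chirp. A Raman response $h$, with $\int_0^\infty h\,d\tau=1$ and fraction $f_R$, gives the nonlinear index $N=(1-f_R)I+f_R\int_0^\infty h(\tau)I(t-\tau)\,d\tau$. Integration by parts brings it to the form
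\begin{equation}\label{N}
N=I-\G I_t,\qquad (\G f)(t)=\gamma_0f(t)+\int_0^\infty g(\tau)f(t-\tau)\,d\tau,
\end{equation}
with $\gamma_0=0$ and $g(\tau)=f_R\int_\tau^\infty h$. The local model is the case $\gamma_0=\gamma$, $g=0$.

We take (\ref{N}), with real $\gamma_0$ and $g$, as the definition of $N$, and put $\hat g(z)=\gamma_0+\int_0^\infty g(\tau)e^{-z\tau}d\tau$. Our only assumptions are
\begin{equation}\label{hyp}
|g(\tau)|\le Ce^{-\alpha\tau}\ \text{ for some }\alpha>0,\qquad
G(\omega)=\operatorname{Re}\hat g(i\omega)>0\ \text{ for all real }\omega .
\end{equation}
The quantity $\omega G(\omega)$ is proportional to the Raman gain at the Stokes shift $\omega$. In the local model $G=\gamma$. For the usual response $h\propto e^{-\tau/\tau_2}\sin(\tau/\tau_1)$ of \cite{BW},
\begin{equation}\label{GBW}
G(\omega)=\frac{2f_R\,\omega_0^2/\tau_2}{(\omega_0^2-\omega^2)^2+4\omega^2/\tau_2^2},\qquad \omega_0^2=\tau_1^{-2}+\tau_2^{-2}.
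\end{equation}
Thus (\ref{hyp}) holds for this response, although $g$ changes sign.

We shall use positivity in the following form. Fix a Schwartz function $\varphi$ with unit integral and compactly supported Fourier transform, and put $\varphi_\delta(t)=\delta^{-1}\varphi(t/\delta)$. The function $G$ has a positive minimum on each bounded interval. Hence for each $\delta>0$ there is $k_\delta>0$ such that, for all real $f\in L^2$,
\begin{equation}\label{Q}
Q[f]=\int f\,\G f\,dt=\frac1{2\pi}\int G(\omega)|\hat f(\omega)|^2d\omega\ \ge\ k_\delta\|\varphi_\delta*f\|_{L^2}^2 .
\end{equation}

We begin with waves of small amplitude.

\section{Linear waves}\label{linear}

Perturbations $\propto e^{i(kx-\omega t)}$ of a plane wave $(I,u)$ satisfy
\[
(k-u\omega)^2=\omega^2\left[\omega^2/4+I+i\omega I\hat g(-i\omega)\right].
\]
Let $\theta=t-cx$, where $c$ is the inverse velocity of a moving frame. An intensity perturbation $e^{z\theta}$ is stationary in this frame if
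\begin{equation}\label{Delta}
\Delta(z)=z^2+a_1z\hat g(z)-a_0=0,
\end{equation}
where $a_1=4I$ and $a_0=4[I-(u-c)^2]$. We need the subsonic case, and in this section $a_0$ and $a_1$ may be any positive numbers.

Since $\operatorname{Im}\Delta(i\omega)=a_1\omega G(\omega)$ and $\Delta(0)\ne0$, there are no zeros on the imaginary axis. This remains true as $a_1$ is decreased to zero, including at $a_1=0$. Zeros in the right half-plane stay bounded during this deformation, because $\hat g$ is bounded there. Therefore $\Delta$ has exactly one zero $z_0$ in $\operatorname{Re}z\ge0$, and it is simple and positive.

Now consider the nonlinear equation
\begin{equation}\label{y}
y''+a_1\G y'-a_0y=F(y,y',\G y'),
\end{equation}
where $F$ is smooth near the origin and vanishes there with its first derivatives. For small $\beta>0$ the function $(z-z_0)/\Delta(z)$ is analytic in $\operatorname{Re}z\ge-\beta$ and equals $1/(z+\alpha)+O(|z|^{-2})$ there. It is thus the Laplace transform of a causal kernel $r$ with $|r(\tau)|\le Ce^{-\beta\tau}$.

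For functions bounded in $C^1(-\infty,0]$, convolution with $r$ turns (\ref{y}) into $y'-z_0y=r*F$. The causal operator with symbol $\Delta(z)/(z-z_0)$ reverses this step. Hence (\ref{y}) with $y(0)=y_0$ is equivalent to
\[
y(\theta)=y_0e^{z_0\theta}-\int_\theta^0e^{z_0(\theta-\theta')}(r*F)(\theta')\,d\theta' .
\]
For small $y_0$ the right-hand side is a contraction of a fixed small ball in $C^1(-\infty,0]$, and it preserves the property $y,y'\to0$ at $-\infty$. So there is exactly one small solution. It decays at $-\infty$ and has norm $O(|y_0|)$.

Applying this at every point $\theta\le0$ gives $y'=z_0y+O(y^2)$. A nonzero solution therefore keeps its sign and is monotone. Any two negative decaying solutions take a common value at points to the left of which both are small, so they differ by a shift. We have proved the following statement.

\emph{Up to a shift of $\theta$, equation (\ref{y}) has exactly one negative solution near $\theta=-\infty$ with $y,y'\to0$. For this solution $y'<0$ near $-\infty$.}

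\section{Stationary shock waves}\label{shocks}

\subsection{Energy balance}

A stationary wave is a solution
\begin{equation}\label{ansatz}
q=\psi(\theta)\exp\{i[ct-(\mu+c^2/2)x]\},\qquad \theta=t-cx,
\end{equation}
with real $c$ and $\mu$. We call it bounded if $\psi$ and $\psi'$ are bounded. Equation (\ref{nls}) becomes
\begin{equation}\label{psi}
\tfrac12\psi''+\mu\psi=(I-\G I')\psi .
\end{equation}
The flux $j=\operatorname{Im}(\psi^*\psi')=I(u-c)$ is constant. Put $E=\frac12|\psi'|^2+\mu I-\frac12I^2$. Differentiating and using $I|\psi'|^2=I'^2/4+j^2$, we get
\begin{gather}
E'=-I'\,\G I',\label{E}\\
I'^2=4\R,\qquad \R=I^3-2\mu I^2+2EI-j^2,\label{R}\\
I''=6I^2-8\mu I+4E-4I\,\G I'.\label{I2}
\end{gather}

Integrate (\ref{E}) over $[\theta_-,\theta_+]$ and separate the memory of the times before $\theta_-$. By causality and $\int_0^\infty\tau|g|\,d\tau<\infty$,
\begin{equation}\label{balance}
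E(\theta_-)-E(\theta_+)=Q\big[I'\mathbf 1_{[\theta_-,\theta_+]}\big]
+O\Big(\sup_{\theta\le\theta_+}|I'|\,\sup_{\theta\le\theta_-}|I'|\Big),
\end{equation}
where $\mathbf 1$ denotes an indicator function. Suppose that $I'\to0$ and $E$ has a limit at $-\infty$. Letting $\theta_-\to-\infty$ and using (\ref{Q}) and Fatou's lemma, we obtain
\begin{equation}\label{drop}
E(-\infty)-E(\theta)\ \ge\ k_\delta\big\|\varphi_\delta*(I'\mathbf 1_{(-\infty,\theta)})\big\|^2_{L^2}.
\end{equation}
Since $\delta$ is arbitrary, $E(\theta)<E(-\infty)$ unless $I$ is constant to the left of $\theta$. For a bounded wave the same holds at $\theta=+\infty$, if $E$ has a limit there. This inequality replaces the monotonicity of $E$.

\subsection{Limiting states and jump conditions}

Consider any bounded wave. By (\ref{E}) and (\ref{I2}), the functions $I'$ and $I''$ are bounded and Lipschitz continuous. By (\ref{balance}), $Q[I'\mathbf 1_{[\theta_-,\theta_+]}]$ is bounded uniformly in $\theta_\pm$, and so $\varphi_\delta*I'\in L^2(\mathbb R)$. This function is Lipschitz continuous, hence it tends to zero at $\pm\infty$. It differs from $I'$ by $O(\delta)$ uniformly, and therefore $I'\to0$ at both ends. Then $\G I'\to0$, and $I''\to0$ by its uniform continuity.

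Eliminating $E$ from (\ref{R}) and (\ref{I2}) now gives $2I^3-2\mu I^2+j^2\to0$. Thus $I$ tends to roots $I_L$ and $I_R$ of this cubic at $-\infty$ and $+\infty$, and $E$ tends to $E_{L,R}=2\mu I_{L,R}-\frac32I_{L,R}^2$.

If $I$ is constant, we have a plane wave. Otherwise $E_L>E_R$ by (\ref{drop}), so the roots are different. They determine the coefficients of the cubic:
\begin{equation}\label{muj}
\mu=I_L+\tfrac12I_*,\qquad j^2=I_L^2I_*,\qquad I_*=\frac{2I_R^2}{I_L+I_R}.
\end{equation}
Consequently
\begin{equation}\label{sum}
\int_{-\infty}^{\infty}I'\,\G I'\,d\theta=E_L-E_R=\frac{(I_L-I_R)^3}{2(I_L+I_R)},
\end{equation}
which forces $I_L>I_R$. From $j=I(u-c)$ we obtain
\begin{equation}\label{RH}
c=u_L\pm I_R\sqrt{\frac2{I_L+I_R}},\qquad
u_L-u_R=\pm(I_L-I_R)\sqrt{\frac2{I_L+I_R}} .
\end{equation}
For $I_R=0$ the two signs give the same wave, and the second relation is omitted.

\subsection{Existence and uniqueness}

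Conversely, choose $I_L>I_R\ge0$, $u_L$ and the sign. Define $c$, $\mu$ and $j=I_L(u_L-c)$ by (\ref{muj}) and (\ref{RH}), and put
\[
\kappa^2=I_L-I_*=\frac{(I_L-I_R)(I_L+2I_R)}{I_L+I_R}>0 .
\]
Where $I>0$, equation (\ref{psi}) is equivalent to $(\arg\psi)'=j/I$ and
\[
I''=\frac{I'^2}{2I}+\frac{2j^2}{I}+4I^2-4\mu I-4I\,\G I' .
\]
For $y=I-I_L$ this is (\ref{y}) with $a_1=4I_L$ and $a_0=4\kappa^2$.

Take the negative solution of section \ref{linear}. Equation (\ref{psi}) is causal and locally Lipschitz, so by Picard iteration this solution has a unique continuation for as long as $\psi$ and $\psi'$ remain bounded. With $\eta=E_L-E$, equation (\ref{R}) reads
\begin{equation}\label{trap}
I'^2=4(I-I_*)(I_L-I)^2-8\eta I .
\end{equation}
By (\ref{drop}) we have $\eta>0$ everywhere. Hence $I$ can never equal $I_L$, and it stays below $I_L$. The inequality $E<E_L$ then bounds $\psi'$.

The solution is thus global and bounded. By the preceding subsection it tends to a second nonnegative root of the cubic, and $I_R$ is the only one.

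Any other shock with the same data also satisfies (\ref{trap}) with $\eta>0$. It tends to $I_R$, so it too lies below $I_L$. By section \ref{linear} it agrees with our solution near $-\infty$, after a shift and a phase rotation, and then it agrees everywhere. This proves the main result.

\emph{For every response satisfying (\ref{hyp}), a bounded stationary wave of (\ref{nls}) is either a plane wave or a shock with $I_L>I_R\ge0$ which obeys (\ref{sum}) and (\ref{RH}). For every $I_L>I_R\ge0$, every $u_L$ and either sign in (\ref{RH}), such a shock exists. It is unique up to a shift and a constant phase. If $I_R>0$, then $I_*<I(\theta)<I_L$ for all $\theta$.}

The lower bound on $I$ follows from (\ref{trap}). It shows that no dip is as deep as the NLS dark soliton with the same velocity and background $I_L$, whose depth is $\kappa^2$.

In particular, no stationary soliton or nonconstant periodic intensity profile survives the Raman effect. The upper sign in (\ref{RH}) gives the compression shock studied in \cite{IK,SK}. The lower sign gives a stationary rarefaction shock moving in the opposite direction. A compression shock moving in that direction would have $I_L<I_R$ and so can never be stationary, in agreement with the simulations of \cite{IK}.

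Conditions (\ref{RH}) are the Rankine--Hugoniot relations for the densities $I$ and $u$, as for the frictional shallow-water bore of \cite{EGK}. To compare them with \cite{IK,SK}, note that the Riemann invariants $\lambda_i$ used there are the zeros of
\begin{equation}\label{poly}
\lambda^4-s_1\lambda^3+s_2\lambda^2-s_3\lambda+s_4=\Lambda^4-\mu\Lambda^2-j\Lambda+\tfrac14(\mu^2-2E),\qquad \Lambda=\lambda-\tfrac c2 .
\end{equation}
Thus the integrals $s_1,s_2,s_3$, found in \cite{SK} for the averaged local model, are exact for every response. The coefficient $s_4$ changes across the shock by $(E_L-E_R)/2\neq0$. The velocity formula of \cite{IK} keeps $s_4$ fixed, as does the jump relation printed as Eq.~(54) in the preprint \cite{SK}. Both should be replaced by (\ref{RH}).

\section{Weak response limit}\label{weak}

We now fix $I_L>I_R>0$ and replace $\G$ by $\eps\G$ with $\eps\ll1$. The memory time is not assumed short. The constants $C$, and those in $O(\cdot)$, are independent of $\eps$ and of the position in the shock. We write $a\asymp b$ if $a/b$ lies between two such positive constants.

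Put $\zeta=E-E_R$. Besides (\ref{trap}) we have
\begin{equation}\label{bottom}
\R=2\zeta I-(I-I_R)^2\left(\frac{2I_L^2}{I_L+I_R}-I\right).
\end{equation}
For $E_R<E<E_L$ these two forms show that $\R$ has zeros $I_1<I_R<I_2<I_L<I_3$. Together with $dI_k/dE=-2I_k/\R_I(I_k)$ they give
\begin{equation}\label{roots}
I_2-I_1\asymp\sqrt\zeta,\qquad I_3-I_2\asymp\sqrt\eta,\qquad
\Big|\frac{d^lI_k}{dE^l}\Big|\le C(\eta\zeta)^{1/2-l},\quad l=1,2 .
\end{equation}

The unperturbed periodic wave and its period are
\[
P=I_1+(I_2-I_1)\operatorname{sn}^2\big(\sqrt{I_3-I_1}\,\theta,m\big),\qquad
m=\frac{I_2-I_1}{I_3-I_1},\qquad T=\frac{2\pi}{\Omega}=\frac{2K(m)}{\sqrt{I_3-I_1}} .
\]
From (\ref{roots}) and $|d^lK/dm^l|\le C(1-m)^{-l}$ we get
\begin{equation}\label{T}
T\asymp1+|\ln\eta|,\qquad |d^2T/dE^2|\le C(\eta\zeta)^{-2}.
\end{equation}
By the Fourier series of $\operatorname{sn}^2$ \cite{DLMF}, the oscillating part of $P$ is $-\Omega^2\sum_{n\ge1}n\cos(n\Omega\theta)/\sinh(n\pi K'/K)$, where $K'=K(1-m)$. The loss per period is therefore $\eps D$, with
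\begin{equation}\label{D}
D(E)=\int_0^TP'\,\G P'\,d\theta=\pi\Omega^5\sum_{n=1}^\infty\frac{n^4G(n\Omega)}{\sinh^2(n\pi K'/K)} .
\end{equation}
As $m\to1$ this is a Riemann sum for $\pi\int_0^\infty\omega^4G(\omega)\sinh^{-2}(\pi\omega/2\kappa)\,d\omega>0$. As $m\to0$ it is of order $m^2$. Hence $D\asymp\zeta$ for all $E$ between $E_R$ and $E_L$.

Averaging (\ref{E}) suggests the Whitham equation
\begin{equation}\label{W}
\frac{d\bar E}{d\theta}=-\eps\frac{D(\bar E)}{T(\bar E)},
\qquad\text{or, by (\ref{poly}),}\qquad
\frac{d\lambda_i}{d\theta}=-\frac{\eps D}{2T\prod_{k\ne i}(\lambda_i-\lambda_k)} .
\end{equation}
In the local model $\eps D=4\gamma\int_{I_1}^{I_2}\sqrt\R\,dI$, and after integration by parts (\ref{W}) agrees with the stationary equations of \cite{SK}.

The shock starts on a separatrix, where $T$ diverges. Averaging near a separatrix has been justified for ordinary differential equations \cite{Neishtadt}. Because of the memory, we give a direct proof in three stages.

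\subsection{First stage: the leading soliton}

We first bound the memory term. By (\ref{bottom}), $I'^2\le8I\zeta$. The function $e^{\alpha\theta}\zeta$ has a positive derivative near $-\infty$. Up to the first zero of this derivative we have $\zeta(\theta-\tau)\le e^{\alpha\tau}\zeta(\theta)$, and therefore
\begin{equation}\label{apriori}
|\G I'|\le C\sqrt\zeta,\qquad |E'|\le C\eps\zeta .
\end{equation}
For $C\eps<\alpha$ this excludes such a zero. So $\zeta>0$ and (\ref{apriori}) hold everywhere, and $\zeta(\theta-\tau)\le e^{C\eps\tau}\zeta(\theta)$.

Consider the maximal left half-line on which $I'<0$. There $|I'|\le2\kappa(I_L-I)$ by (\ref{trap}), so $|\G I'|\le C(I_L-I)$ and $\eta\le C\eps(I_L-I)^2$. Hence
\[
I'^2=4(I_L-I)^2\,[I-I_*+O(\eps)].
\]
Since $I_*<I_R$, the half-line cannot extend to $+\infty$. It ends at a minimum, which we place at $\theta=0$, and $I(0)=I_*+O(\eps)$.

By (\ref{I2}), $I$ converges in $C^1$ on bounded intervals to the dark soliton $S=I_L-\kappa^2/\cosh^2\kappa\theta$ as $\eps\to0$. In $\eta(0)=\eps\int_{-\infty}^0I'\,\G I'\,d\theta$, the part $\theta<-M$ contributes at most $C\eps[I_L-I(-M)]$. Therefore $\eta(0)/\eps\to Q[S'\mathbf 1_{\theta<0}]>0$. Now (\ref{trap}) gives the amplitude of the leading soliton:
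\begin{equation}\label{as}
a_s=I_L-I(0)=\kappa^2-\frac{2\eps I_*}{\kappa^4}\,Q[S'\mathbf 1_{\theta<0}]+o(\eps).
\end{equation}
In the local model this is $a_s=\kappa^2-\frac{16}{15}\gamma\kappa I_*+o(\gamma)$. The second term is a non-adiabatic correction of the kind suspected in \cite{IK}.

On $[-2,-1]$ the function $|I'|$ is bounded below. For a small fixed $\delta$, the convolution in (\ref{drop}) is close to $I'$ on this interval, uniformly in $\eps$ and $\theta\ge0$. Thus
\begin{equation}\label{lower}
\eta(\theta)\ge\eps/C\qquad\text{for all }\theta\ge0 .
\end{equation}

\subsection{Second stage: one oscillation}

Introduce a phase $\chi$, with $\chi(0)=0$, by
\[
I=\Phi(\chi,E)=I_1\cos^2\chi+I_2\sin^2\chi,\qquad I'=\Phi_\chi w,\qquad w(\chi,E)=\sqrt{I_3-\Phi}.
\]
By (\ref{roots}),
\begin{equation}\label{w}
w^2\asymp\sqrt\eta+\cos^2\chi,\qquad
|\partial_E\ln w|\le\frac{C}{w^2\zeta\sqrt\eta},\qquad
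|\partial_E\ln(I_2-I_1)|\le\frac{C}{\zeta\sqrt\eta}.
\end{equation}
Differentiate $I=\Phi$ and use (\ref{E}), or use (\ref{I2}) at the points where $\Phi_\chi=0$. This gives
\begin{equation}\label{chi}
\chi'=w\,(1+\eps\Phi_E\,\G I')=w\,[1+O(\eps/\sqrt\eta)] .
\end{equation}
For $\theta\ge0$ the correction is $O(\sqrt\eps)$ by (\ref{lower}), so $\chi$ increases to infinity. The maxima of $I$ are the points $\theta_n$ where $\chi=(n-\frac12)\pi$, $n\ge1$. We mark values at these points by the subscript $n$.

From (\ref{E}), (\ref{apriori}) and (\ref{chi}) we have $|dE/d\chi|\le C\eps\zeta|\sin2\chi|$. Between $\theta_n$ and the two adjacent minima it follows that $|E-E_n|\le C\eps\zeta_n\cos^2\chi$ and $\zeta\asymp\zeta_n$. Also $\eta\asymp\eta_n$ there, by (\ref{lower}). The factor $\cos^2\chi$ compensates $w^{-2}$ in (\ref{w}), so $w(\chi,E)=w(\chi,E_n)[1+O(\eps/\sqrt{\eta_n})]$. Since $T=\int_0^\pi d\chi/w$, we obtain
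\begin{equation}\label{time}
\theta_{n+1}-\theta_n=\tfrac12(T_n+T_{n+1})\,[1+O(\eps/\sqrt{\eta_n})].
\end{equation}

Next we compare the memory of the shock with that of a periodic wave. Fix $\theta\in[\theta_n,\theta_{n+1}]$ and any $\tilde E$ between $E_n$ and $E_{n+1}$. Let $P$ be the periodic wave with energy $\tilde E$ and with phase $\chi(\theta)$ at the point $\theta$. For $d(\tau)=|I'(\theta-\tau)-P'(\theta-\tau)|$, $\tau\ge0$, we claim two bounds:
\begin{equation}\label{two}
d\le C\eps\sqrt{\zeta_n}\,\eta_n^{-1/2}e^{L\tau},\qquad
d\le C\eps\sqrt{\zeta_n}\,\eta_n^{-1}(1+\tau)^2e^{C\eps\tau},
\end{equation}
where $L\ge\alpha$ is a constant.

The first is Gronwall's inequality for (\ref{I2}) and $P''=6P^2-8\mu P+4\tilde E$. The data at $\theta$ differ by $O(\eps\sqrt{\zeta_n/\eta_n})$, by (\ref{roots}), (\ref{w}) and $|\Phi_\chi|\le C\sqrt\zeta\,w$. The forcing is $O(\eps\sqrt{\zeta_n}\,e^{\alpha\tau})$ by (\ref{apriori}).

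For the second bound put $\xi=\eps(1+\tau)/\eta_n$. If $\xi$ exceeds a small fixed number, the bound follows from $|I'|+|P'|\le C\sqrt{\zeta_n}\,e^{C\eps\tau}$. Otherwise, on $[\theta-\tau,\theta]$ we have $\eta\asymp\eta_n$, $\zeta\asymp\zeta_n$ and $|E-\tilde E|\le C\eps\zeta_n(1+\tau)$. By (\ref{w}) and (\ref{chi}), $\chi'$ and $I'$ then differ by factors $1+O(\xi)$ from their values for $P$ at the same phase. So $P$ has the phase $\chi(\theta-\tau)$ at a moment within $C\xi\tau$ of $\theta-\tau$. Since $|P'|+|P''|\le C\sqrt{\zeta_n}$, the bound follows.

Multiply the two bounds (\ref{two}) raised to the powers $\alpha/2L$ and $1-\alpha/2L$. The result is integrable against $|g|$, and we get
\[
|\G I'-\G P'|(\theta)\le C\eps\sqrt{\zeta_n}\,\eta_n^{-\nu},\qquad \nu=1-\frac{\alpha}{4L}\in\left(\tfrac12,1\right).
\]
Here $\G P'(\theta)$ depends only on $\chi$ and $\tilde E$. Moreover, $dI/d\chi=\Phi_\chi(\chi,\tilde E)[1+O(\eps/\sqrt{\eta_n})]$. Integrating $dE=-\eps\,\G I'\,dI$ over the oscillation and using $D\asymp\zeta$, we find
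\begin{equation}\label{loss}
E_n-E_{n+1}=\eps D(\tilde E)\,[1+O(\eps\eta_n^{-\nu})]
\end{equation}
for every $\tilde E$ between $E_n$ and $E_{n+1}$.

\subsection{Third stage: the whole shock}

By (\ref{lower}) the correction in (\ref{loss}) is small. Hence $E_n$ decreases and $\eta_n\ge\min(n\eps,1)/C$. Put $\Theta(E)=\int_E^{E_L}(T/D)\,dE$. Using (\ref{loss}), the trapezoidal rule with (\ref{T}), and then (\ref{time}), we obtain
\[
\frac{\Theta(E_{n+1})-\Theta(E_n)}{\eps}=\theta_{n+1}-\theta_n
+O\Big(\eps\eta_n^{-\nu}(1+|\ln\eta_n|)+\eps^2\eta_n^{-2}\Big).
\]
Because $\nu<1$, the first $n$ errors add up to $O(1+n\eps)$.

Let $\bar E$ solve (\ref{W}) with $\bar E(\theta_1)=E_1$. It reaches $E_L$ at a finite point to the left of $\theta_1$, and we continue it by $E_L$ beyond that point. Since $n\le C(1+\theta_n-\theta_1)$, we have shown that
\[
E_n=\bar E(\theta_n+\delta_n),\qquad |\delta_n|\le C[1+\eps(\theta_n-\theta_1)] .
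\]
From $\Theta\le C(1+|\ln\zeta|)$ we get $|\bar E'|\le C\eps\, e^{-\eps(\theta-\theta_1)/C}$. Hence $|E_n-\bar E(\theta_n)|\le C\eps$ for all $n$.

Between successive maxima, $E$ varies by $O(\eps)$ and $\bar E$ is monotone. For $\theta\le\theta_1$ both are $E_L+O(\eps)$. This proves the following result.

\emph{For every response satisfying (\ref{hyp}) and every $I_L>I_R>0$, the exact shock and the solution of the Whitham equation (\ref{D}), (\ref{W}) satisfy
\begin{equation}\label{error}
\sup_{\theta\in\mathbb R}|E(\theta)-\bar E(\theta)|\le C\eps
\end{equation}
for small $\eps$. The minima and maxima of the intensity are $I_1(E)$ and $I_2(E)$, and the leading soliton has the amplitude (\ref{as}).}

The order in (\ref{error}) is optimal. Indeed, $E$ drops by an amount of order $\eps$ within a bounded interval at the leading soliton, where the slope of $\bar E$ is only $O(\eps/|\ln\eps|)$.

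At the small-amplitude edge, $D/T\simeq4I_RG(\Omega_R)\zeta$, where $\Omega_R^2=4(I_L-I_R)(2I_L+I_R)/(I_L+I_R)$. The envelope given by (\ref{W}) therefore decays at the rate $2\eps I_RG(\Omega_R)$, whereas the local model has $G(0)$ in place of $G(\Omega_R)$. For (\ref{GBW}) with the silica ratio $\tau_2/\tau_1=32/12.2$, the factor $G(\Omega_R)/G(0)$ rises to about $2.3$ near the resonance and then falls as $\Omega_R^{-4}$. Thus the local model gives the exact velocity, but it can be far from the correct length of the shock.

\section{Self-steepening}\label{steep}

With self-steepening, equation (\ref{nls}) is replaced by \cite{BW}
\begin{equation}\label{gnls}
iq_x+\tfrac12q_{tt}-(1-i\sigma\partial_t)(Nq)=0,\qquad\sigma\ne0 .
\end{equation}
Here $1+\sigma u$ is the local optical frequency in units of the carrier frequency. The response is again of arbitrary strength.

Substitute (\ref{ansatz}), and put $b=1+\sigma c$ and $p=\frac12\psi'+i\sigma N\psi$. Then
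\begin{equation}\label{sys}
\psi'=2p-2i\sigma N\psi,\qquad p'=(bN-\mu)\psi .
\end{equation}
We have $\psi^*p=I'/4+iJ$ with real $J$. In particular $N=I-4\G\operatorname{Re}(\psi^*p)$, so (\ref{sys}) is an explicit causal system.

It gives $J'=\sigma NI'/2$ and $(|p|^2)'=(bN-\mu)I'/2$. Hence both quantities
\[
A=4\sigma^2|p|^2+2\sigma^2\mu I-4\sigma bJ,\qquad B=b^2-2\sigma^2\mu
\]
are constant. Put $Z=bI-2\sigma J$ and, in this section, $E=(bI-Z)/\sigma^2-I^2/2$. Using $I|p|^2=I'^2/16+J^2$, we find
\begin{gather}
E'=-I'\,\G I',\qquad Z^2+\tfrac14\sigma^2I'^2=AI+BI^2,\label{Z}\\
\tfrac14\sigma^2I''=\tfrac12A+BI-Z(b-\sigma^2I)-\sigma^2Z\,\G I'.\label{I2s}
\end{gather}

The energy balance is unchanged. As in section \ref{shocks}, every bounded wave therefore has $I',I''\to0$ at both ends. If $A=B=0$, then $I$ is constant by (\ref{Z}). Otherwise $I$ tends to roots of the nonzero polynomial $(A/2+BI)^2-(AI+BI^2)(b-\sigma^2I)^2$, and $Z$ and $E$ also converge. By (\ref{drop}), a wave with nonconstant intensity joins two different uniform states and has $E_L>E_R$.

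For a plane wave $(I,u)$ with $I>0$ we have $J=I[(u-c)/2+\sigma I]$, and so
\[
\mu=\tfrac12(u-c)^2+I(1+\sigma u),\qquad B=(1+\sigma u)Z/I,\qquad A=-2\sigma Z(u-c+\sigma I).
\]
For $B\ne0$, the constancy of $\mu$ and $A$ is thus equivalent to the jump conditions
\begin{equation}\label{RHs}
\Big[\tfrac12(u-c)^2+I(1+\sigma u)\Big]_R^L=0,\qquad
\Big[\frac{I\,(u-c+\sigma I)}{1+\sigma u}\Big]_R^L=0 .
\end{equation}
The second one balances the density $I/(1+\sigma u)$, in accordance with the conservation of photon number by (\ref{gnls}) \cite{BW}. The intensity flux $I(u-c)+\frac32\sigma I^2$ of a plane wave equals $\sigma E$. It is therefore \emph{not} continuous across the shock.

Conversely, let two different plane waves with positive intensities satisfy (\ref{RHs}) for some $c$, and assume
\begin{equation}\label{range}
B>0,\qquad 1+\sigma u_L>0,\qquad 1+\sigma u_R>0 .
\end{equation}
On the half-line $I>I_0=\max(0,-A/B)$ define
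\[
\rho(I)=\sqrt{AI+BI^2},\qquad U(I)=\frac{bI-\rho(I)}{\sigma^2}-\frac{I^2}2 .
\]
By (\ref{range}), both states have $Z=\rho>0$ and $E=U$. By (\ref{I2s}), they are zeros of $U'$. This excludes $A=0$, when $U'$ has only one zero.

We have $\rho'>0$ and $\rho'''=3A^2\rho'/4\rho^4>0$, so $U'$ is strictly concave. It has just these two zeros and is positive between them. Thus $E_L>E_R$ requires $I_L>I_R$, and in that case $U''(I_L)<0$.

Near the left state, express $Z$ through $I$ and $I'$ from (\ref{Z}). Then (\ref{I2s}) takes the form (\ref{y}) with
\[
a_1=4\rho(I_L)>0,\qquad a_0=-4\rho(I_L)U''(I_L)>0 .
\]
Take its negative solution, recover the phase from $(\arg\psi)'=2J/I-2\sigma N$, and continue by (\ref{sys}). Since $Z\le\rho$, we have $U(I)\le E<U(I_L)$. Hence $I$ stays in $[I_0,I_L)$. Then $Z$, $I'$ and $J$ are bounded by (\ref{Z}), and $p$ is bounded because $A$ is constant.

The solution is therefore global and tends to a uniform state. On $[I_0,I_L]$ both $A/2+BI$ and $b-\sigma^2I\ge\rho'(I_L)$ are positive, so (\ref{I2s}) forces $Z>0$ in that state. It is thus a zero of $U'$ with $E<E_L$, that is, the right state.

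Any other shock between these states also has $U(I)<U(I_L)$, and hence $I<I_L$. Uniqueness follows from section \ref{linear} as before. We arrive at the last result.

\emph{For every response satisfying (\ref{hyp}), each bounded stationary wave of (\ref{gnls}) is a plane wave or a front between different uniform states. Let two different plane waves of positive intensity and a number $c$ satisfy (\ref{range}), with $B$ evaluated at the left state. They are joined by a shock with inverse velocity $c$ if and only if (\ref{RHs}) holds and $I_L>I_R$. This shock is unique up to a shift and a constant phase.}

At $\sigma=0$ the Jacobian of (\ref{RHs}) with respect to $u_L-c$ and $u_R-c$ is $\pm j(I_L/I_R-I_R/I_L)\ne0$. By the implicit function theorem, every shock of section \ref{shocks} with $I_R>0$ therefore persists, with the same intensities, for all sufficiently small $\sigma$.

\section{Conclusion}

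We have classified the bounded stationary waves of the defocusing NLS equation with any causal, exponentially decaying Raman response of positive gain. Apart from plane waves they are shocks, which exist and are unique at every amplitude and every strength of the Raman effect. Their velocity and jump conditions do not depend on the response. This remains true with self-steepening in the range (\ref{range}). The response determines the inner structure of the shock. When it is weak, this structure follows the Whitham equation (\ref{D}), (\ref{W}) with the uniform error (\ref{error}).

These results concern stationary profiles only. We have not proved that a step-like pulse converges to such a profile; the evidence for that is the simulations of the local model in \cite{IK,SK}. Since the Raman effect amplifies one family of linear waves on every nonzero background, such convergence can be expected at most locally, in the frame of the shock. Higher-order dispersion is not included, and the estimate (\ref{error}) is proved only for $\sigma=0$ and $I_R>0$.

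\end{document}
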